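\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}

\begin{document}

\title{Biodiversity stabilizes a planetary climate without separation of time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaia hypothesis raises the question of how a planet keeps a stable climate while its biosphere alters the energy balance. Vakulenko, Sudakov, Petrovskii and Lukichev gave an answer for $m$ species with random albedos competing for $n$ resources: if the ecosystem is slaved to the temperature, the random contributions cancel. We prove that the cancellation takes place in the unreduced system, for any time scales, any turnover rates and any ecological dynamics. With probability at least $1-e^{-m\delta^2}$, the long-time mean of the absolute albedo anomaly is $O\big((n\ln^2m/m)^{1/3}+\delta\big)$ on all trajectories at once. The signed mean has order $\sqrt{n/m}$ up to logarithms, which is optimal. Under an explicit gain condition, the full system has, with probability exponentially close to one, a globally attracting equilibrium at distance $O(m^{-1/2})$ from the averaged one, whatever the thermal inertia. We also show that a suitable resource history can sort the species by albedo and cause anomalies of order one at any diversity. Such episodes necessarily occupy a small fraction of time.
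\end{abstract}

\maketitle

\section{Introduction}

Organisms change the colour of a planet's surface, and with it the amount of starlight that the planet absorbs. The Gaia hypothesis \cite{LM} holds that such feedbacks help to keep the planet habitable, and Daisyworld \cite{WL} shows how two species can achieve this. The outcome is not automatic. Regulation in conceptual models depends on the relative speed of the biota and the environment \cite{WD}, and an additional stabilizing feedback can even make a climate model chaotic \cite{LAM}.

Another explanation of stability rests on large numbers. Aggregate properties of a rich community fluctuate less than single populations \cite{Doak,YL}, and biota with many random environmental effects were studied in \cite{DW}. Vakulenko, Sudakov, Petrovskii and Lukichev \cite{VSPL} made this idea rigorous for an energy balance equation coupled to a resource competition model. They take the temperature to be slow and the resource turnover to be fast, so that each abundance becomes a function of the current temperature. Hoeffding's inequality and a covering argument then show that the reduced random equation inherits the attractor or the Lyapunov function of the averaged one. For the ecosystem alone, with constant supply, global convergence is known under an explicit condition on the turnover rates \cite{KTVW}. We know of no stability theorem for the coupled random system without the reduction.

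Does the cancellation survive when populations lag behind the climate? An abundance then depends on the whole past of the environment, and that past depends on the random albedos. Uniform laws of large numbers for driven systems are available when memory fades \cite{GGO}. Here it does not, since a population that has declined for a long time needs a comparably long time to recover. We show that the uniform law is in fact false at individual moments, but true on average over time. This suffices to control the climate.

Section~\ref{s2} recalls the model. Section~\ref{s3} treats a general class of populations in a common environment, and Section~\ref{s4} applies the results to the full climate--biosphere system. Section~\ref{s5} discusses their meaning and limits. The theorems and their proofs are collected in the Appendix.

\section{The model}\label{s2}

We study the system of \cite{VSPL}:
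\begin{align}
\dot x_j&=x_j\big(\phi_j(v)-\mu_j-\gamma_jx_j\big),\qquad j=1,\dots,m,\label{X}\\
\dot v_k&=D_k\big(S_k(T)-v_k\big)-\sum_jb_{kj}x_j\phi_j(v),\qquad k=1,\dots,n,\label{V}\\
\lambda\dot T&=-\sigma T^4+Q\Big(1-A_0+m^{-1}\sum_jc_jx_j\Big).\label{T}
\end{align}
Species $j$ has abundance $x_j$, growth rate $\phi_j$, mortality $\mu_j$ and self-limitation $\gamma_j>0$. Resource $k$ has concentration $v_k$, turnover rate $D_k>0$, supply $S_k$ and contents $b_{kj}\ge0$. In the heat balance, $T$ is the temperature, $\lambda>0$ the thermal inertia, $Q$ the insolation, and $\sigma$ the Stefan--Boltzmann constant times the emissivity. The bare planet has albedo $A_0$, and $c_j$ measures how much species $j$ darkens it.

We choose units in which $\phi_j$, $\mu_j$ and $S_k$ lie in $[0,1]$. Below, $|\cdot|$ is the maximum norm, $|\cdot|_2$ the Euclidean norm, and $r_+=\max(r,0)$. We assume that $\phi_j(v)=0$ when some $v_k=0$, and that
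\[
|\phi_j(v)-\phi_j(w)|\le L|v-w|,\qquad |S_k(T)-S_k(T')|\le L_k|T-T'|,
\]
with $L\ge1$. The Monod and von Liebig laws are included.

Only the $c_j$ are random. Their means $\bar c_j$ may differ, and we suppose that $|c_j|\le R_0\gamma_j$ with $R_0<1-A_0$, so that the planet always absorbs some light. Define $T_\pm$ by $\sigma T_\pm^4=Q(1-A_0\pm R_0)$ and put $\kappa=4\sigma T_-^3$. The set
\[
\Omega=\{0<\gamma_jx_j\le1,\ 0\le v_k\le1,\ T_-\le T\le T_+\}
\]
is forward invariant, and we consider solutions starting there. The \emph{averaged system} is (\ref{X})--(\ref{T}) with $\bar c_j$ in place of $c_j$. Set
\[
y_j=\gamma_jx_j,\qquad \rho_j=\phi_j-\mu_j,\qquad \xi_j=(c_j-\bar c_j)/\gamma_j .
\]
The two systems differ only by the term $Qm^{-1}\xi\cdot y$ in (\ref{T}). We call $m^{-1}\xi\cdot y$ the \emph{albedo anomaly}.

\section{A general class of driven systems}\label{s3}

\subsection{Populations in a common environment}

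Let $m\ge2$, and let $\rho_j:[0,1]^n\to[-1,1]$ be deterministic $L$-Lipschitz functions. A \emph{history} is any measurable map $z:[0,\infty)\to[0,1]^n$. Consider
\begin{equation}\label{Y}
\dot y_j=y_j\big(\rho_j(z(t))-y_j\big),\qquad y_j(0)>0.
\end{equation}
Every solution of (\ref{X})--(\ref{T}) solves (\ref{Y}) with $z=v$. An estimate that is uniform over histories therefore needs no information about (\ref{V}) and (\ref{T}).

\subsection{Random weights}

\begin{ass}\label{A1}
For some $R>0$ we have $|\xi_j|\le R$ almost surely, and $\mathbb E\,e^{\xi\cdot a}\le e^{R^2|a|_2^2/2}$ for all $a\in\mathbb R^m$.
\end{ass}
By Hoeffding's lemma \cite{Hoeff}, independent $c_j$ satisfy this with $R=2R_0$. Independence is not required: bounded martingale differences $\xi_j$ also qualify.

Write $\langle f\rangle=\limsup_{t\to\infty}t^{-1}\int_0^tf$. We measure the anomaly by
\[
\mathcal E=\sup\big\langle|m^{-1}\xi\cdot y|\big\rangle,\qquad
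\mathcal E_0=\sup\ \limsup_{t\to\infty}\Big|\frac1t\int_0^tm^{-1}\xi\cdot y\Big|.
\]
Both suprema run over all histories and all positive initial data, which may depend on $\xi$. As functions of $\xi$, both quantities are seminorms and hence measurable.

\subsection{Main properties}

Put $\Lambda=n\ln^2(2Lm)$. Our central result, Theorem~\ref{T1}, states that for all $\delta\ge0$
\begin{align}
\Pr\Big[\mathcal E>CR\big((\Lambda/m)^{1/3}+\delta\big)\Big]&\le e^{-m\delta^2},\label{main}\\
\Pr\Big[\mathcal E_0>CR\big((\Lambda/m)^{1/2}\ln m+\delta\big)\Big]&\le e^{-m\delta^2},\label{mean}
\end{align}
where $C$ is an absolute constant. The number of resources may thus grow almost as fast as the number of species. A better rate holds when the growth laws lie along a curve. If the $\xi_j$ are independent and $V=\sum_{j<m}\sup_z|\rho_{j+1}(z)-\rho_j(z)|$, then
\begin{equation}\label{curve}
\Pr\big[\mathcal E>(1+V)R\delta\big]\le2e^{-m\delta^2/2}.
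\end{equation}
This covers the example of \cite{VSPL}, where species differ in one half-saturation constant.

Two facts lie behind (\ref{main}). First, a change of the growth rate alters the abundance by no more than the size of the change, when both are integrated over time. Second, at a typical moment the whole past has a short approximate description, however long that past is. A union bound can then be taken over descriptions.

Theorem~\ref{T2} shows the limits of such estimates. The mean of $\mathcal E_0$ can be of order $R\sqrt{n/m}$. So (\ref{mean}) is optimal up to logarithms, and species must in general greatly outnumber resources. Moreover, the time average cannot be dropped: with a single resource and Monod growth, a periodic history can select any prescribed set of species.

\section{Stability of the unreduced climate--biosphere system}\label{s4}

We first impose no condition on the ecosystem. Given a solution in $\Omega$, let $\Theta$ be the temperature that the same populations would produce with their mean albedos:
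\[
\lambda\dot\Theta=-\sigma\Theta^4+Q\Big(1-A_0+m^{-1}\sum_j\bar c_jx_j(t)\Big),\qquad\Theta(0)=T(0).
\]
Theorem~\ref{T3} gives
\begin{equation}\label{track}
\langle|T-\Theta|\rangle\le Q\mathcal E/\kappa .
\end{equation}
If all $\bar c_j=0$, then $\Theta$ tends to the temperature of the bare planet. By Markov's inequality, $T$ differs from that value by more than $\zeta$ during a fraction of time at most $Q\mathcal E/(\kappa\zeta)$. This is true whether the ecosystem converges, oscillates or is chaotic. Since $\mathcal E$ does not involve $\lambda$, $D_k$, $b_{kj}$ or $S_k$, one event of high probability serves for all their values.

Next we ask when the climate actually converges. An equilibrium is \emph{saturated} if $y_j=\rho_j(v)_+$ for all $j$, that is, if no absent species can invade. Inserting these values in (\ref{V}) and (\ref{T}) gives a Lipschitz field that leaves $[0,1]^n\times[T_-,T_+]$ invariant. By Brouwer's theorem, both the random and the averaged system have a saturated equilibrium. Define
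\[
G=\frac Q\kappa\sum_kL_k,\qquad \bar a=\frac1m\sum_j\frac{|\bar c_j|}{\gamma_j},\qquad
\theta=2L\sum_{k,j}\frac{b_{kj}}{D_k\gamma_j}+GL\bar a .
\]
The first term of $\theta$ is the gain of the consumption loop and resembles the quantity used in \cite{KTVW}. The second is the gain of the \emph{mean} albedo loop. For $\theta<1$ the averaged saturated equilibrium $(\bar y,\bar v,\bar T)$ is unique, and
\begin{equation}\label{near}
\langle|T-\bar T|\rangle\le\frac{Q\mathcal E}{\kappa(1-\theta)} .
\end{equation}

Fix $d\in(0,1]$ and let $\mathcal B=\{v\in[0,1]^n:|v-\bar v|\le2d\}$. Species $j$ is \emph{regular} if, on $\mathcal B$, either $\rho_j\le-d$, or $\rho_j\ge d$ and $\rho_j$ has a $1/d$-Lipschitz gradient. Let $\beta$ be the fraction of the remaining species. Theorem~\ref{T4} states that if
\begin{equation}\label{gain}
\theta':=\theta+GLR\beta<1,
\end{equation}
then, with probability at least $1-C_1e^{-C_2m}$, every solution in $\Omega$ converges to one and the same equilibrium. Its resources and temperature are within $O(m^{-1/2})$ of $(\bar v,\bar T)$.

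The single-attractor conclusion of \cite{VSPL} concerns a scalar equation, derived for slow temperature, large turnover, surviving species and small mean albedo. Condition (\ref{gain}) replaces these limits by an explicit inequality and gives attraction in all $m+n+1$ variables, for every $\lambda$. It is not a weak-coupling condition. When $\bar a=\beta=0$, the worst-case gain $GLR$ of the random feedback may be arbitrarily large.

\section{Discussion and conclusions}\label{s5}

The stabilizing role of biodiversity in this model does not depend on a slow--fast structure, on structural stability, or on the ecosystem being at rest. Estimate (\ref{track}) also remains valid if (\ref{V}) is replaced by any forced or noisy dynamics that keeps $v$ in the cube.

Memory does change the form of the protection. A long history can sort species by albedo, after which the anomaly is as large as in a poor community. Diversity does not forbid such episodes, but it makes them rare in time.

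Several questions remain. We do not know whether the exponent $1/3$ in (\ref{main}) can be raised to $1/2$ in general. The sorting history of Theorem~\ref{T2} is prescribed, and we do not know whether the autonomous system can generate one when (\ref{gain}) fails. Our bounds are asymptotic in time and do not limit the length of transients. Finally, \cite{VSPL} also proves topological equivalence of attractors for abstract reduced systems. We make no such claim for general attractors of the full system.

\section*{Appendix}

The letter $C$ denotes absolute constants, except in Lemma~\ref{L4} and Theorem~\ref{T4}. We prove five lemmas and then the theorems. Assumption~\ref{A1} and Chernoff's bound give
\begin{equation}\label{tail}
\Pr\big[|\xi\cdot a|>R|a|_2\sqrt{2\tau}\big]\le2e^{-\tau}.
\end{equation}
If $\dot y=y(r(t)-y)$ and $y(0)>0$, then $1/y$ solves a linear equation, and
\begin{equation}\label{sol}
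\frac1{y(s)}=\frac{e^{-\Gamma(s)}}{y(0)}+\int_0^se^{-\Gamma(\ell)}d\ell,\qquad\Gamma(\ell)=\int_{s-\ell}^sr .
\end{equation}
Thus $y(s)$ increases with $\Gamma$, and $y\to r_+$ for constant $r$.

\subsection*{Auxiliary estimates}

The first lemma uses the logarithmic distance familiar from Lotka--Volterra theory \cite{Gop}.

\begin{lem}\label{L1}
If $y,\tilde y>0$ solve the logistic equation with bounded rates $r,\tilde r$, then
\[
\int_0^t|y-\tilde y|\le\int_0^t|r-\tilde r|+\big|\ln\big(y(0)/\tilde y(0)\big)\big|.
\]
\end{lem}
{\bf Proof.} Almost everywhere, $\frac d{dt}|\ln(y/\tilde y)|\le|r-\tilde r|-|y-\tilde y|$. Integrate. $\square$

In the next two lemmas, $0<\epsilon\le1$, the history takes values in a fixed set $Z$ of $N$ points, and $r_j(s)=\rho_j(z(s))$. Fix a horizon $t$. A \emph{correction} consists of an integer level $k\ge0$, a closed interval $J\subset[0,t]$ with $|J|\le2^k$, a species $i$ and a sign $\varsigma=\pm1$. Given a finite list of corrections, define probability vectors on $Z$ by
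\[
\pi^k_s(z)\propto\exp\Big(\epsilon\sum\varsigma\rho_i(z)\Big),
\]
where the sum is over corrections of level at least $k$ whose interval contains $s$. Put $r_j^k(s)=\sum_z\pi_s^k(z)\rho_j(z)$.

The following construction is a multiscale version of the multiplicative weights and regularity arguments of \cite{TTV,HR}. Its bound plays the role of a jump inequality for ergodic averages \cite{JKRW}.

\begin{lem}\label{L2}
There is a list of corrections with $\sum2^k\le2t\epsilon^{-2}\ln N$, the sum being over the list, such that
\begin{equation}\label{acc}
\Big|\int_J(r_j-r_j^k)\Big|\le\epsilon2^k
\end{equation}
for all $j$, all $k\ge0$ and all intervals $J\subset[0,t]$ with $|J|\le2^k$.
\end{lem}
{\bf Proof.} Inequality (\ref{acc}) is automatic when $\epsilon2^k\ge2t$. Start with the empty list and treat the other levels in decreasing order. At level $k$, while (\ref{acc}) fails for some $J$ and some species $i$, add the correction $(k,J,i,\varsigma)$, where $\varsigma$ is the sign of the integral. Later corrections have lower levels and do not change $r^k$.

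Let $\pi_s$ be the current probability vector and $\Psi=\int_0^t\ln\pi_s(z(s))\,ds$. Initially $\Psi=-t\ln N$, and always $\Psi\le0$. By Hoeffding's lemma, a correction changes the integrand at $s\in J$ by
\[
\epsilon\varsigma r_i(s)-\ln\sum_z\pi_s(z)e^{\epsilon\varsigma\rho_i(z)}\ge\epsilon\varsigma\big(r_i(s)-r_i^k(s)\big)-\epsilon^2/2,
\]
where $r_i^k$ is taken before the correction. Hence $\Psi$ grows by at least $\epsilon^22^k-\epsilon^2|J|/2\ge\epsilon^22^k/2$. The process therefore stops, with the stated bound. $\square$

\begin{lem}\label{L3}
There are sets $\mathcal C_\epsilon(u)\subset[0,1]^m$, $u=0,1,\dots$, depending only on $\epsilon$, $Z$ and the $\rho_j$, with
\[
\ln|\mathcal C_\epsilon(u)|\le C(u+1)\ln\big(m(u+2)/\epsilon\big)
\]
and the following property. For every history, every $t$, and the solution of (\ref{Y}) with all $y_j(0)=1$, there are measurable $u(s)$ and $\hat y(s)\in\mathcal C_\epsilon(u(s))$ such that
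\[
\int_0^tu\le4t\epsilon^{-2}\ln N,\qquad\int_0^t|y_j-\hat y_j|\le C\epsilon t+\epsilon^{-2}\quad\text{for all }j.
\]
\end{lem}
{\bf Proof.} \emph{Step 1: describing the past.} Take the list of Lemma~\ref{L2}. A correction of level $k$ is \emph{relevant} at time $s$ if its interval meets $[s-2^k,s]$. Let $u(s)$ count the relevant corrections. Each correction is relevant on a set of measure at most $2\cdot2^k$, which gives the bound on $\int u$.

Put $H=\epsilon^{-2}$, and set $\hat y(s)=0$ for $s\le H$. Fix $s>H$. For $0<\ell\le s$, let $k(\ell)$ be the least $k\ge0$ with $2^k\ge\ell$. Define $\Gamma_j(\ell)=\int_{s-\ell}^sr_j$ and $\hat\Gamma_j(\ell)=\int_{s-\ell}^sr_j^{k(\ell)}$. By (\ref{acc}),
\begin{equation}\label{gam}
|\hat\Gamma_j(\ell)-\Gamma_j(\ell)|\le\epsilon\max(1,2\ell).
\end{equation}
Only relevant corrections enter $\hat\Gamma_j$. Number them $q=1,\dots,u$. Each has a label $(i_q,\varsigma_q)$, a scale $h_q=2^{k_q}$ and an interval $[s-\alpha_q',s-\alpha_q]$. Then
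\begin{equation}\label{rep}
\hat\Gamma_j(\ell)=\int_0^\ell F_j\big(\{q:h_q\ge\ell,\ \alpha_q\le\ell'\le\alpha_q'\}\big)\,d\ell',
\end{equation}
where $F_j(\mathcal Q)$ is the mean of $\rho_j$ under weights proportional to $\exp(\epsilon\sum_{q\in\mathcal Q}\varsigma_q\rho_{i_q})$.

For $\ell\le H$, define $\tilde\Gamma_j$ by (\ref{rep}) after clipping $\alpha_q,\alpha_q'$ to $[0,H]$ and rounding them down to multiples of $\epsilon/(u+1)$. This changes (\ref{rep}) by at most $4\epsilon$, so $|\tilde\Gamma_j-\Gamma_j|\le\epsilon(2\ell+5)$. Let $\chi_j=1$ if $\hat\Gamma_j(\ell)\ge3\epsilon\ell$ for all $\ell\in(H,s]$, and $\chi_j=0$ otherwise. Set
\[
I_j=\int_0^He^{-\tilde\Gamma_j(\ell)}d\ell,\qquad\hat y_j(s)=\chi_j\min(1,1/I_j).
\]
Let $\mathcal C_\epsilon(u)$ consist of $0$ and all vectors that can arise in this way from $u$ relevant corrections.

\emph{Step 2: counting.} There are at most $(2m)^u$ choices of labels. The vector $(I_j)$ is determined by the labels, the rounded endpoints and the numbers $\min(h_q,H)$. The last two items have at most $(H(u+1)/\epsilon+1)^{2u}(H+1)^u$ values.

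To count the vectors $(\chi_j)$, fix the labels and the order, with ties, of the numbers $\alpha_q,\alpha_q',h_q,0,H,s$. There are at most $(3u+3)^{3u+3}$ such orders. When $\ell$ lies in a gap $(p,p']$ between consecutive values, (\ref{rep}) is affine in $(\ell,\alpha,\alpha',h,s)$ with fixed coefficients. The inequality defining $\chi_j$ need only be tested at the two ends of each gap, using the one-sided limit at $p$. Hence $(\chi_j)$ is determined by the signs of $M\le2(3u+2)m$ affine functions of $3u+1$ variables. Such functions have at most $(2M+1)^{3u+1}$ sign patterns, by the usual count of faces in a hyperplane arrangement. Multiplying these counts gives the bound on $|\mathcal C_\epsilon(u)|$.

\emph{Step 3: accuracy.} Omit the index $j$. Let $y^\pm$ solve the logistic equation with rates $r\pm6\epsilon$ and $y^\pm(0)=1$, and put $\Gamma^\pm=\Gamma\pm6\epsilon\ell$. Then $y^-\le y\le\min(1,y^+)$. We claim that
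\begin{equation}\label{br}
y^-(s)-C\epsilon\le\hat y(s)\le y^+(s)+C\epsilon .
\end{equation}

If $\chi=0$, then (\ref{gam}) gives $\ell_0\in(H,s]$ with $\Gamma^-(\ell_0)<-\epsilon\ell_0<-1/\epsilon$. Since $\Gamma^-$ is $7$-Lipschitz, the interval $[\ell_0-1,\ell_0]$ in (\ref{sol}) yields $y^-(s)\le e^{7-1/\epsilon}\le C\epsilon$. So (\ref{br}) holds with $\hat y=0$.

If $\chi=1$, then $\Gamma(\ell)\ge\epsilon\ell$ on $(H,s]$, while $\Gamma^--5\epsilon\le\tilde\Gamma\le\Gamma^++5\epsilon$ on $(0,H]$. By (\ref{sol}),
\[
\frac1{y^-(s)}\ge e^{-5\epsilon}I,\qquad
\frac1{y^+(s)}\le e^{5\epsilon}I+(1+\epsilon^{-1})e^{-1/\epsilon}\le\frac{1+C\epsilon}{\hat y}.
\]
These inequalities and $y^-,\hat y\le1$ imply (\ref{br}). Finally, Lemma~\ref{L1} gives $\int_0^t(y^+-y^-)\le12\epsilon t$, which completes the proof. $\square$

The last two lemmas use the notation of Section~\ref{s4}.

\begin{lem}\label{L4}
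For each $\eta>0$ there are $\delta_1,C_1,C_2>0$, depending only on $\eta,n,L,R,d$, such that the following holds with probability at least $1-C_1e^{-C_2m}$. Let $w\in[0,1]^n$, $|w-\bar v|\le d$, $y_j^*=\rho_j(w)_+$ and $0<\delta\le\delta_1$. For every solution of (\ref{Y}) and every time $s$ with
\begin{equation}\label{back}
\int_{s-\ell}^s|z-w|\le\delta\ell\qquad(0\le\ell\le s),
\end{equation}
we have
\[
|y(s)-y^*|\le L\delta+o(1),\qquad|m^{-1}\xi\cdot(y(s)-y^*)|\le(LR\beta+\eta)\delta+o(1).
\]
Here $o(1)\to0$ as $s\to\infty$ for fixed $m$, $w$, $\delta$ and $y(0)$.
\end{lem}
{\bf Proof.} Put $r_j=\rho_j(w)$ and $\Delta_j(\ell)=\int_{s-\ell}^s(\rho_j(z)-r_j)$, so that $|\Delta_j|\le L\delta\ell$. By (\ref{sol}), $y_j(s)$ lies between the solutions with constant rates $r_j\pm L\delta$. This proves the first bound. It also shows that the non-regular species contribute at most $LR\beta\delta+o(1)$ to the second.

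Take $\delta_1\le d/(2L)$. Regular species with $r_j\le-d$ contribute $o(1)$. Let $\mathcal J$ be the set of the other regular species. For $j\in\mathcal J$ we have $|\Delta_j|\le r_j\ell/2$. Using $|e^{-\Delta}-1+\Delta|\le\Delta^2e^{|\Delta|}/2$ in (\ref{sol}), we get
\[
\Big|\frac1{y_j}-\frac1{r_j}+B_j\Big|\le\frac{8L^2\delta^2}{r_j^3}+o(1),\qquad B_j=\int_0^se^{-r_j\ell}\Delta_j(\ell)\,d\ell .
\]
Multiply by $y_jr_j$, and use $|B_j|\le L\delta/r_j^2$ and the first bound. This gives
\[
|y_j-r_j-r_j^2B_j|\le13L^2\delta^2/d+o(1).
\]
Decrease $\delta_1$ so that $13RL^2\delta_1/d\le\eta/2$. For $z\ne w$ define a vector $g=g(\ell,w,z)$ by
\[
g_j=r_j^2e^{-(r_j-d/2)\ell}\,\frac{\rho_j(z)-\rho_j(w)}{|z-w|}\quad(j\in\mathcal J),\qquad g_j=0\quad(j\notin\mathcal J).
\]
By (\ref{back}),
\[
\Big|m^{-1}\sum_{j\in\mathcal J}\xi_jr_j^2B_j\Big|\le\sup_g|m^{-1}\xi\cdot g|\int_0^\infty\delta\ell e^{-d\ell/2}d\ell=\frac{4\delta}{d^2}\sup_g|m^{-1}\xi\cdot g| .
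\]
It remains to make the supremum at most $\eta d^2/8$.

The family $\{g\}$ is deterministic and bounded by $L$. At every accuracy it has a net in the maximum norm whose size is independent of $m$. Indeed, the prefactor is at most $e^{-d\ell/2}$ and is Lipschitz in $(\ell,w)$. For $|z-w|\le\zeta\le d$, the quotient is within $C\zeta/d$ of $\nabla\rho_j(w)\cdot(z-w)/|z-w|$, which is Lipschitz in $w$ and in the direction. For $|z-w|\ge\zeta$, the quotient is Lipschitz in $(w,z)$ with constant $CL/\zeta$. All these bounds are uniform in $j$. Now apply (\ref{tail}) to a net of accuracy $\eta d^2/(16R)$. $\square$

\begin{lem}\label{L5}
Let $(y^*,v^*,T^*)$ be a saturated equilibrium of the averaged system or of the random system. For a solution of the random system, put $\Xi=m^{-1}\xi\cdot y$ in the first case and $\Xi=m^{-1}\xi\cdot(y-y^*)$ in the second. Put
\[
P=|v-v^*|,\qquad f=\sum_k\big(|v_k-v_k^*|+L_k|T-T^*|\big).
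\]
Let $\|\cdot\|$ denote $\langle|\cdot|\rangle$ or $\limsup_{t\to\infty}|\cdot|$. If $\|P\|\le\delta$ and $\|y_j-y_j^*\|\le L\delta$ for all $j$, then
\[
\|T-T^*\|\le\frac Q\kappa\big(L\bar a\delta+\|\Xi\|\big),\qquad\|P\|\le\theta\delta+G\|\Xi\|,\qquad\|f\|\le2\big(\theta\delta+G\|\Xi\|\big).
\]
The bound on $\|P\|$ also holds for the supremum norm on $[t_0,t_1]$, with $f(t_0)$ added on the right. Solutions with some $x_j=0$ are allowed.
\end{lem}
{\bf Proof.} Subtracting the equilibrium equations gives, almost everywhere,
\begin{align*}
\lambda\frac d{dt}|T-T^*|&\le-\kappa|T-T^*|+\frac Qm\sum_j\frac{|\bar c_j|}{\gamma_j}|y_j-y_j^*|+Q|\Xi|,\\
\frac d{dt}|v_k-v_k^*|&\le-D_k|v_k-v_k^*|+D_kL_k|T-T^*|+\sum_j\frac{b_{kj}}{\gamma_j}\big(|y_j-y_j^*|+LP\big).
\end{align*}
For bounded $p,h\ge0$ and $\nu>0$, the inequality $\dot p\le\nu(h-p)$ implies $\|p\|\le\|h\|$ for both seminorms. It also implies $\sup p\le p(t_0)+\sup h$ on $[t_0,t_1]$. Apply this to the two lines in turn and sum over $k$. $\square$

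\subsection*{Proofs of the theorems}

\begin{thm}\label{T1}
Under Assumption~\ref{A1}, estimates (\ref{main}) and (\ref{mean}) hold for all $m\ge2$, $n\ge1$ and $\delta\ge0$. If the $\xi_j$ are independent, (\ref{curve}) holds as well.
\end{thm}
{\bf Proof.} Divide $[0,1]^n$ into $N=\lceil Lm\rceil^n$ equal cubes and replace $z(t)$ by the centre of its cube. Each rate changes by at most $1/m$. By Lemma~\ref{L1}, this replacement and the choice $y_j(0)=1$ change the long-time averages by at most $R/m$. Note that $\ln N\le n\ln(2Lm)$. Put $\tau=m\delta^2$ and $\epsilon_i=2^{-i}$. We use chaining \cite{Dud}.

\emph{Proof of (\ref{main}).} Let $\epsilon_*=(\Lambda/m)^{1/3}\ge m^{-1/3}$. Since $\mathcal E\le R$, we may assume $\epsilon_*\le1/2$. Choose $i_*$ with $\epsilon_*\le\epsilon_{i_*}<2\epsilon_*$. Write $\mathcal C_i=\mathcal C_{\epsilon_i}$ for $i\ge1$, and $\mathcal C_0(u)=\{0\}$.

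For a large absolute constant $K$, with probability at least $1-e^{-\tau}$,
\begin{equation}\label{union}
|\xi\cdot(a-a')|\le R|a-a'|_2\sqrt{2\tau+K(u+u'+1)\ln m}
\end{equation}
for all $1\le i\le i_*$, all $u,u'$, and all $a\in\mathcal C_i(u)$, $a'\in\mathcal C_{i-1}(u')$. Indeed, for $u,u'\le m$ there are at most $m^{C(u+u'+1)}$ pairs for each of at most $m(m+1)^2$ triples $(i,u,u')$, so (\ref{tail}) and a union bound apply. If $u>m$ or $u'>m$, then (\ref{union}) follows from $|\xi|_2\le R\sqrt m$.

On this event, take any history and horizon $t$. Let $u_i,\hat y^i$ be given by Lemma~\ref{L3} for $\epsilon_i$, with $u_0=0$ and $\hat y^0=0$. A bar denotes the average over $[0,t]$. Since all coordinates lie in $[0,1]$,
\[
\overline{|\hat y^i-\hat y^{i-1}|_2^2}\le Cm\epsilon_i+o(1),\qquad\overline{(u_i+u_{i-1}+1)}\,\ln m\le C\Lambda\epsilon_i^{-2}
\]
as $t\to\infty$. Inequality (\ref{union}) and the Cauchy--Schwarz inequality in time give
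\[
\overline{|\xi\cdot(\hat y^i-\hat y^{i-1})|}\le CR\sqrt{m\epsilon_i}\,\big(\sqrt\tau+\sqrt\Lambda/\epsilon_i\big)+o(1).
\]
Also $\overline{|\xi\cdot(y-\hat y^{i_*})|}\le CRm\epsilon_*+o(1)$. Summing over $i$, we obtain
\[
\langle|\xi\cdot y|\rangle\le CR\big(\sqrt{m\tau}+\sqrt{m\Lambda/\epsilon_*}+m\epsilon_*\big)\le CRm(\delta+\epsilon_*).
\]

\emph{Proof of (\ref{mean}).} We may assume $\Lambda/m\le1/4$. By (\ref{sol}),
\[
\int_0^ty_j=\ln\Big(1+\int_0^te^{\int_0^sr_j}ds\Big)=tY_j+O(\ln(2+t)),\qquad Y_j=\frac1t\max_{s\le t}\int_0^sr_j .
\]
Let $t\ge1$ and $(\Lambda/m)^{1/2}\le\epsilon\le1$. Apply Lemma~\ref{L2} and take $k$ with $t\le2^k<2t$. There are $u\le2\epsilon^{-2}\ln N$ corrections of level at least $k$. Round their endpoints down to multiples of $\epsilon t/(u+1)$. By (\ref{acc}), the vector $Y$ is then determined to within $6\epsilon$ in the maximum norm. After rescaling time by $t$, the approximating vector belongs to a fixed set of at most $\exp(C\Lambda\epsilon^{-2})$ elements.

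Use these approximations for all $i\ge1$ with $\epsilon_i\ge(\Lambda/m)^{1/2}$, starting from the zero vector. Successive differences have Euclidean norm at most $C\epsilon_i\sqrt m$. By (\ref{tail}) and a union bound over such differences, with probability at least $1-e^{-\tau}$ the $i$th one contributes at most $CR\sqrt m(\sqrt\Lambda+\epsilon_i\sqrt\tau)$ to $|\xi\cdot Y|$, for every $i$. There are at most $C\ln m$ levels, and the remainder is at most $CR\sqrt{m\Lambda}$. This proves (\ref{mean}).

\emph{Proof of (\ref{curve}).} With $U_j=\xi_1+\dots+\xi_j$ we have $\xi\cdot y=U_my_m+\sum_{j<m}U_j(y_j-y_{j+1})$. Lemma~\ref{L1} gives $\mathcal E\le m^{-1}(1+V)\max_j|U_j|$. Hoeffding's maximal inequality \cite{Hoeff}, $\Pr[\max_j|U_j|>Rm\delta]\le2e^{-m\delta^2/2}$, finishes the proof. $\square$

Part (b) of the next theorem exploits differences in the curvature of the growth laws, the coexistence mechanism of Armstrong and McGehee \cite{AM}.

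\begin{thm}\label{T2}
(a) If $n$ divides $m$ and $\xi_j=\pm R$ are independent fair signs, there are $1$-Lipschitz $\rho_j$ with $\mathbb E\,\mathcal E_0\ge C^{-1}R\sqrt{n/m}$.

(b) Let $n=1$, $1\le K_1<\dots<K_m\le2$, $\phi_j(z)=z/(K_j+z)$ and $\mu_j=\int_0^1\phi_j$. Then $V\le1$, but for every $\xi$ there is a periodic history with
\[
\limsup_{t\to\infty}m^{-1}\xi\cdot y(t)\ge\frac1{10m}\sum_j(\xi_j)_+ .
\]
\end{thm}
{\bf Proof.} (a) Split the species into $n$ equal groups and let $\rho_j(z)=z_k$ in group $k$. Hold $z_k=1$ if the sum of the $\xi_j$ in that group is positive, and $z_k=0$ otherwise. Then $y_j\to z_k$ in group $k$. By Khintchine's inequality, the positive part of each group sum has mean at least $C^{-1}R\sqrt{m/n}$.

(b) The bound on $V$ follows from $|\partial\rho_j/\partial K_j|\le1/4$. The functions $1,\phi_1,\dots,\phi_m$ are linearly independent, because the poles are distinct. Hence there is a continuous $h$ on $[0,1]$ with $\int h=0$, $\int h\phi_j=1$ when $\xi_j>0$, and $\int h\phi_j=-1$ otherwise. For small $a>0$, the function $1+ah$ is a positive probability density. Let $\psi$ be its increasing quantile function. Put $z(t)=\psi(t/\Pi)$ on $[0,\Pi)$ and extend it with period $\Pi$.

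The mean growth rate of species $j$ is $\int\rho_j(1+ah)=\pm a$. Species with $\xi_j\le0$ therefore die out. For the others, take $s=k\Pi$ in (\ref{sol}). The function $\Gamma$ is concave on $[0,\Pi]$ and gains $a\Pi$ per period, so $\Gamma(\ell)\ge a\ell$. As $\Pi\to\infty$, $\Gamma(\ell)\to\rho_j(1)\ell$ for each $\ell$. By dominated convergence, $\lim_ky_j(k\Pi)\to\rho_j(1)$ as $\Pi\to\infty$. Since $\phi_j'\ge2/9$, we have $\rho_j(1)\ge1/9$, and a large $\Pi$ gives the claim. $\square$

\begin{thm}\label{T3}
Every solution of (\ref{X})--(\ref{T}) in $\Omega$ has the following properties.

(a) Inequality (\ref{track}) holds. If all $\bar c_j=0$, every limit point of $t^{-1}\int_0^t\sigma T^4$ is within $Q\mathcal E_0$ of $Q(1-A_0)$.

(b) Let $\mathcal L\in C^1(\Omega)$ be bounded below, with $|\partial_T\mathcal L|\le C_{\mathcal L}$. If its derivative along the averaged system is at most $-W$, where $W\ge0$ is continuous, then $\langle W\rangle\le C_{\mathcal L}Q\mathcal E/\lambda$.

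(c) If $\theta<1$, the averaged saturated equilibrium is unique and (\ref{near}) holds.
\end{thm}
{\bf Proof.} Since $v$ is a history, $\langle|m^{-1}\xi\cdot y|\rangle\le\mathcal E$.

(a) Both $T$ and $\Theta$ stay in $[T_-,T_+]$, so $\lambda\frac d{dt}|T-\Theta|\le-\kappa|T-\Theta|+Q|m^{-1}\xi\cdot y|$. Average this in time. The second claim follows by averaging (\ref{T}).

(b) Average the inequality $\dot{\mathcal L}\le-W+C_{\mathcal L}Q\lambda^{-1}|m^{-1}\xi\cdot y|$.

(c) For two averaged saturated equilibria, Lemma~\ref{L5} with $\xi=0$ gives $P\le\theta P$, so they coincide. Next, compare $y_j$ with the logistic solution of constant rate $\rho_j(\bar v)$. Lemma~\ref{L1} gives $\langle|y_j-\bar y_j|\rangle\le L\langle P\rangle$. Lemma~\ref{L5} with $\delta=\langle P\rangle$ then yields $\langle P\rangle\le G\mathcal E/(1-\theta)$. Its temperature bound and $GL\bar a\le\theta$ give (\ref{near}). $\square$

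\begin{thm}\label{T4}
Suppose that Assumption~\ref{A1} and condition (\ref{gain}) hold. With probability at least $1-C_1e^{-C_2m}$, system (\ref{X})--(\ref{T}) has an equilibrium $(y^*,v^*,T^*)$ that attracts every solution in $\Omega$, and
\begin{equation}\label{loc}
|v^*-\bar v|+|T^*-\bar T|\le C_3\,|m^{-1}\xi\cdot\bar y| .
\end{equation}
The right side exceeds $C_3R\delta$ with probability at most $2e^{-m\delta^2/2}$. The positive constants $C_1,C_2,C_3$ depend only on $n,L,R,R_0,d,G,Q/\kappa$ and $1-\theta'$.
\end{thm}
{\bf Proof.} Put $\theta''=(1+\theta')/2$ and choose $\eta>0$ with $\theta+G(LR\beta+\eta)\le\theta''$. Take $\delta_1$ from Lemma~\ref{L4}, and set $\delta_0=\delta_1/2$ and $\delta'=(1-\theta'')\delta_0/2$. We work on the event of Lemma~\ref{L4}, intersected with the event
\[
4G\mathcal E/(1-\theta)<\min(d,\delta').
\]
By (\ref{main}), the intersection has the required probability. Let $(y^*,v^*,T^*)$ be a saturated equilibrium of the random system. The constant history $v^*$ shows that $|m^{-1}\xi\cdot y^*|\le\mathcal E$. Comparing this constant solution with the averaged equilibrium in Lemma~\ref{L5}, we find
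\begin{equation}\label{stat}
|v^*-\bar v|\le\theta|v^*-\bar v|+G|m^{-1}\xi\cdot y^*| .
\end{equation}
Thus $|v^*-\bar v|<\min(d,\delta')$, and Lemma~\ref{L4} applies with $w=v^*$.

\emph{Step 1: quiet moments.} Take any solution in $\Omega$ and compare it with $(y^*,v^*,T^*)$. Then $\langle|\Xi|\rangle\le2\mathcal E$, and Lemma~\ref{L1} gives $\langle|y_j-y_j^*|\rangle\le L\langle P\rangle$. Lemma~\ref{L5} yields $\langle f\rangle\le4G\mathcal E/(1-\theta)<\delta'$. Hence $\int_0^t(f-\delta')\to-\infty$, and this integral attains its running minimum at arbitrarily large times $t_0$. At such a time, all averages of $f$ over intervals ending at $t_0$ are at most $\delta'$, and $f(t_0)\le\delta'$.

\emph{Step 2: trapping.} Suppose that $P$ reaches $\delta_0$ after $t_0$, for the first time at $t_1$. Since $P\le f$, condition (\ref{back}) holds with $\delta=\delta_0$ throughout $[t_0,t_1]$. Lemma~\ref{L4} and the supremum form of Lemma~\ref{L5} give
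\[
\delta_0\le\delta'+\theta''\delta_0+o(1)=\tfrac12(1+\theta'')\delta_0+o(1)
\]
as $t_0\to\infty$. This is impossible for large $t_0$. Therefore $\omega:=\limsup P\le\delta_0$.

\emph{Step 3: convergence.} For any $\delta\in(\omega,\delta_1]$, condition (\ref{back}) holds at all large $s$. Lemmas~\ref{L4} and \ref{L5} give $\omega\le\theta''\delta$. Letting $\delta\downarrow\omega$ shows that $\omega=0$. The same lemmas, with $\delta\to0$, give $y\to y^*$ and $T\to T^*$.

\emph{Step 4: location.} Apply Lemma~\ref{L4} with $w=\bar v$ to the constant history $v^*$, and let $s\to\infty$. We obtain
\[
|m^{-1}\xi\cdot(y^*-\bar y)|\le(LR\beta+\eta)|v^*-\bar v| .
\]
Together with (\ref{stat}), this gives $|v^*-\bar v|\le G|m^{-1}\xi\cdot\bar y|/(1-\theta'')$. The temperature bound of Lemma~\ref{L5} completes (\ref{loc}). Since $\bar y\in[0,1]^m$ is deterministic, the tail estimate follows from (\ref{tail}). $\square$

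\end{document}
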